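\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\wt}{wt}
\newcommand{\g}{\mathfrak g}
\newcommand{\Gh}{\widehat{\mathcal G}}
\newcommand{\Gb}{\mathcal G_{\mathrm{bdd}}(\Gamma)}

\title{Tilting Modules for Current Algebras from a Single Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bennett and Bianchi that constructs and classifies the tilting modules in the truncated categories $\Gb$ of graded modules for a current algebra. Here $\Gamma=P^+\times J$ and $J$ is an interval in $\mathbb Z$. We turn BGG reciprocity into one numerical inequality, which supplies all the homological information needed. Each indecomposable tilting module is then obtained from a costandard module by finitely many extensions, in the same way for every $J$.

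\medskip\noindent
\emph{Key words:} current algebra; tilting module; Weyl module; BGG reciprocity

\noindent
\emph{2020 Mathematics Subject Classification:} 17B70; 17B65; 17B10; 17B55
\end{abstract}

\section{Introduction}

Let $\g$ be a finite-dimensional complex simple Lie algebra and $\g[t]=\g\otimes\mathbb C[t]$ its current algebra. Graded $\g[t]$-modules behave much like the objects of a highest weight category. The simple modules $V(\lambda,r)$ are labelled by a dominant weight $\lambda\in P^+$ and a degree $r$. The standard objects are the local Weyl modules $\Delta(\lambda,r)$, which are finite-dimensional. The costandard objects $\nabla(\lambda,r)$ are graded duals of the global Weyl modules $W(\lambda,r)$, and in general have infinite length.

For an interval $J\subset\mathbb Z$ and $\Gamma=P^+\times J$, let $\Gb$ consist of the modules with finite-dimensional graded pieces and finitely many weights, whose degrees lie in $J$ and are bounded above. Truncation gives standard and costandard objects in this category, and a module filtered by each of the two families is called tilting. Tilting modules were studied by Bennett and Chari \cite{BC} for $J=\mathbb Z$, and by Bennett and Bianchi \cite{BB} for all $J$. Both papers take the following reciprocity for the projective cover $P(\lambda,r)$ of $V(\lambda,r)$ as their starting point, and so do we. It is due to Chari and Ion \cite{CI}, after the cases $\mathfrak{sl}_2$ and $\mathfrak{sl}_{n+1}$ were settled in \cite{BCM,BBCKL}.

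\begin{Theorem}[BGG reciprocity]\label{bgg}
The module $P(\lambda,r)$ has a decreasing filtration, with zero intersection, whose successive quotients are direct sums of global Weyl modules. The total multiplicity of $W(\mu,s)$ in it is $[\Delta(\mu,r):V(\lambda,s)]$.
\end{Theorem}

Our purpose is to give a simpler proof of the main theorem of \cite{BB}.

\begin{Theorem}\label{main}\quad
\begin{enumerate}\itemsep=0pt
\item For each $(\lambda,r)\in\Gamma$ there is an indecomposable tilting module $T=T(\lambda,r)(\Gamma)$ in $\Gb$ with
\[
T[s]_\lambda=0\ \text{ for } s>r,\qquad \dim T[r]_\lambda=1,\qquad \wt T\subset\conv W\lambda .
\]
These modules are pairwise non-isomorphic.
\item Every tilting module in $\Gb$ is a direct sum of modules $T(\lambda,r)(\Gamma)$. In particular, there are no other indecomposable tilting modules.
\end{enumerate}
\end{Theorem}

In \cite{BC,BB} the tilting module is the direct limit of an infinite sequence of extensions by standard modules. One has to select a subset of $\Gamma$, enumerate it in a way that depends on the shape of $J$, and carry indecomposability through the limit. The costandard filtration comes from a criterion proved with canonical filtrations and embeddings into injective modules. The classification also requires infinite costandard filtrations to be rearranged.

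None of these steps occurs here. Write $V_x$, $\Delta_x$, $\nabla_x$ for the simple, standard and costandard objects of $\Gb$ labelled by $x\in\Gamma$. We deduce from Theorem~\ref{bgg} that every $M\in\Gb$ satisfies
\begin{equation}\label{intro}
[M:V_x]+\dim\Ext^1(M,\nabla_x)\ \le\ \sum_{y\in\Gamma}[\Delta_y:V_x]\,\dim\Hom(M,\nabla_y).
\end{equation}
This inequality shows that the groups $\Ext^1(M,\nabla_x)$ are finite-dimensional, and it tells us when they vanish. Its case of equality shows that $M$ has a standard filtration exactly when all of them vanish. We then start from $\nabla_x$ and kill these groups one dominant weight at a time. The process stops after finitely many steps, and the result has a costandard filtration by construction. Apart from Theorem~\ref{bgg} and the finite-dimensionality of local Weyl modules, both of which are also inputs in \cite{BB}, the proof is self-contained.

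The tools have a long history. Building tilting modules by universal extensions is Ringel's idea \cite{Ringel}, and the splitting argument of Section~\ref{classify} is the usual one \cite{Donkin,BC,Fujita}. Proving that a filtration is standard or costandard by comparing characters is the method of \cite{BBCKL,BC}. The closest general treatments are those of Mazorchuk \cite{Maz} for graded standardly stratified algebras, Fujita \cite{Fujita} for affine quasi-hereditary algebras, and Brundan and Stroppel \cite{BS} for semi-infinite stratified categories. The direction in which we extend is dual to Fujita's, and is the one used for negative strata in \cite{BS}. Our Proposition~\ref{criterion} is an analogue of the duals of \cite[Theorem~2(ii)]{Maz} and of a criterion in \cite[Section~3]{Fujita}. Those two papers rely on criteria for both kinds of filtration and on higher Ext groups, and \cite{Fujita} assumes that the algebra is finite over its centre. Our simplification is that \eqref{intro} replaces all of this: we need one criterion, only $\Hom$ and $\Ext^1$, and no quotient categories.

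Sections~\ref{prelim} and~\ref{trunc} fix notation and introduce the modules involved. Section~\ref{statements} states the criterion and a sharper form of the classification. The inequality and the criterion are proved in Section~\ref{homological}, and Theorem~\ref{main} in Section~\ref{construction}.

\section{Preliminaries}\label{prelim}

\subsection{Roots and weights}

Fix a triangular decomposition $\g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ and Chevalley generators $e_i,f_i,h_i$. Let $W$ be the Weyl group, $w_\circ$ its longest element, and $\lambda^*=-w_\circ\lambda$. We write $\mu\le\lambda$ if $\lambda-\mu$ is a sum of positive roots. The simple $\g$-module with highest weight $\lambda\in P^+$ is $V(\lambda)$. If $\mu\le\lambda$ are dominant, the weights of $V(\mu)$ lie in the convex hull $\conv W\lambda$. Enumerate $P^+=\{\lambda_0,\lambda_1,\dots\}$ so that $\lambda_i<\lambda_j$ implies $i<j$.

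\subsection{Graded modules}\label{graded}

Let $\Gh$ be the category of graded $\g[t]$-modules $M=\bigoplus_{r\in\mathbb Z}M[r]$ with $\dim M[r]<\infty$, with morphisms of degree zero. We take $\Hom$ and Yoneda $\Ext^1$ in this category. It has an exact duality, given by $M^*[r]=M[-r]^*$. The subspaces $M_{\ge s}=\bigoplus_{r\ge s}M[r]$ and $M_{>s}$ are submodules, and they are exact functors of $M$.

The module $V(\lambda,r)$ is $V(\lambda)$ placed in degree $r$. Let $[M:V(\lambda,r)]$ be the multiplicity of $V(\lambda)$ in the $\g$-module $M[r]$. If it is nonzero, we call $V(\lambda,r)$ a \emph{factor} of $M$, of weight $\lambda$. A \emph{primitive vector of type $(\lambda,r)$} is a nonzero vector of $M[r]_\lambda$ killed by $\mathfrak n^+$.

A direct sum that belongs to $\Gh$ is finite in each degree, so it is also a direct product. Hence $\Hom(M,-)$ and $\Ext^1(M,-)$ take such sums to products.

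\section{The truncated category and its distinguished objects}\label{trunc}

\subsection{Weyl modules, projectives and injectives}

The global Weyl module $W(\lambda,r)$ is generated by a vector $w$ of degree $r$ subject to
\[
\mathfrak n^+[t]w=0,\qquad hw=\lambda(h)w\quad(h\in\mathfrak h),\qquad f_i^{\lambda(h_i)+1}w=0 .
\]
The local Weyl module $\Delta(\lambda,r)$ is its quotient by the further relation $(\mathfrak h\otimes t\mathbb C[t])w=0$. It is finite-dimensional \cite{CP,CFK}. Both are quotients of $P(\lambda,r)=U(\g[t])\otimes_{U(\g)}V(\lambda,r)$. Dually, we have
\[
\nabla(\lambda,r)=W(\lambda^*,-r)^*\ \subset\ I(\lambda,r)=P(\lambda^*,-r)^* .
\]

\subsection{Truncation}\label{truncation}

Fix a nonempty interval $J\subset\mathbb Z$, and put $a=\inf J$, $b=\sup J$ and $\Gamma=P^+\times J$. Let $\mathcal G(\Gamma)\subset\Gh$ consist of the modules whose degrees lie in $J$ and are bounded above. Let $\Gb$ consist of those which also have finitely many weights. Both subcategories are closed under subquotients and extensions. For $x=(\lambda,r)\in\Gamma$ set
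\[
V_x=V(\lambda,r),\qquad \Delta_x=\Delta(\lambda,r)/\Delta(\lambda,r)_{>b},\qquad
\nabla_x=\nabla(\lambda,r)_{\ge a},\qquad I_x=I(\lambda,r)_{\ge a},
\]
where an infinite endpoint imposes no truncation. In the notation of \cite{BB}, $\Delta_x=\Delta(\lambda,r)(\Gamma)$ and $\nabla_x=\nabla(\lambda,r)(\Gamma)$.

\begin{Lemma}\label{basic}
Let $x=(\lambda,r)\in\Gamma$.
\begin{enumerate}\itemsep=0pt
\item $[\Delta_x:V_x]=1$, and the other factors of $\Delta_x$ have weight $<\lambda$.
\item $\nabla_x[r]=I_x[r]=V(\lambda)$, and every factor $V(\mu,s)$ of $\nabla_x$ has $\mu\le\lambda$ and $s\le r$.
\item For $M\in\mathcal G(\Gamma)$, restriction gives $\Hom(M,I_x)\cong\Hom_\g(M[r],V(\lambda))$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By the PBW theorem, $\Delta(\lambda,r)=U(\mathfrak n^-[t])w$ and $W(\lambda,r)=U(\mathfrak n^-[t])U(\mathfrak h[t])w$. This gives (1) and, after dualizing, (2). Part (3) is the dual of Frobenius reciprocity, since every map $M\to I(\lambda,r)$ has its image in degrees $\ge a$.
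\end{proof}

In particular $\Delta_x$ and $\nabla_x$ lie in $\Gb$. By (3), $I_x$ is injective in $\mathcal G(\Gamma)$ and each of its nonzero submodules contains $V_x$. Also by (3),
\begin{equation}\label{m}
m_x(M):=\dim\Hom(M,\nabla_x)\ \le\ \dim\Hom(M,I_x)=[M:V_x].
\end{equation}

\subsection{Heights}\label{heights}

Choose integers $d_i\ge1$ with $\Delta(\lambda_i,0)_{\ge d_i}=0$, and define the \emph{height}
\[
\hgt(\lambda_i,r)=r+d_0+d_1+\dots+d_i .
\]
We use the same word for the corresponding factors and primitive vectors. A module in $\Gb$ has only finitely many factors, counted with multiplicity, above any given height.

\begin{Lemma}\label{height}
Let $x,y\in\Gamma$.
\begin{enumerate}\itemsep=0pt
\item If $x\ne y$ and $V_x$ is a factor of $\Delta_y$ or of $\nabla_y$, then $\hgt x<\hgt y$.
\item Suppose that $M\in\Gb$ has no factor of height $>\hgt x$. Then every primitive vector $v\in M$ of type $x$ is the image of the generator under a map $\Delta_x\to M$.
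\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $x=(\lambda_i,s)$ and $y=(\lambda_j,r)$. In the first case $i<j$ and $s<r+d_j$. In the second, $i\le j$ and $s\le r$.

(2) Let $x=(\lambda,r)$. If $(\mathfrak h\oplus\mathfrak n^+)\otimes t^k$ did not kill $v$ for some $k>0$, then $M$ would have a factor $V(\mu,r+k)$ with $\mu\ge\lambda$, and its height would exceed $\hgt x$. The remaining relations of $\Delta_x$ hold because $\dim M[r]<\infty$ and $M_{>b}=0$.
\end{proof}

\section{The main theorem and a homological criterion}\label{statements}

We use the same notion of filtration as \cite{BB}.

\begin{Definition}
A \emph{$\Delta$-filtration} of $M\in\mathcal G(\Gamma)$ is a chain of submodules $0=M_0\subset M_1\subset\cdots$ with union $M$, in which every layer $M_k/M_{k-1}$ is a direct sum, possibly infinite, of modules $\Delta_y$ with $y\in\Gamma$. A \emph{$\nabla$-filtration} is defined in the same way using the $\nabla_y$. A module with filtrations of both kinds is \emph{tilting}.
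\end{Definition}

\begin{Proposition}\label{criterion}
For $M\in\Gb$ the following are equivalent.
\begin{enumerate}\itemsep=0pt
\item $M$ has a $\Delta$-filtration.
\item $\Ext^1(M,\nabla_y)=0$ for all $y\in\Gamma$.
\end{enumerate}
If they hold, $[M:V_x]=1$, and all other factors of $M$ have height $<\hgt x$, then $M$ has a $\Delta$-filtration with finite-dimensional layers and $M_1\cong\Delta_x$.
\end{Proposition}

The modules $T_x=T(\lambda,r)(\Gamma)$ of Theorem~\ref{main}(1) are constructed in Section~\ref{tower}. Part (2) of that theorem is contained in the following statement.

\begin{Theorem}\label{classification}
For $M\in\Gb$ the following are equivalent.
\begin{enumerate}\itemsep=0pt
\item $M$ is tilting.
\item $\Ext^1(\Delta_y,M)=0=\Ext^1(M,\nabla_y)$ for all $y\in\Gamma$.
\item $M$ is a direct sum of modules $T_x$, $x\in\Gamma$.
\end{enumerate}
\end{Theorem}

\section{Proof of Proposition~\ref{criterion}}\label{homological}

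\subsection{The inequality}\label{inequality}

We first restate Theorem~\ref{bgg}. Let $x=(\lambda,r)\in\Gamma$. By duality, $I(\lambda,r)$ has an increasing exhaustive filtration whose layers are direct sums of modules $\nabla(\mu,s)$. The multiplicity of $\nabla(\mu,s)$ is
\[
[\Delta(\mu^*,-r):V(\lambda^*,-s)]=[\Delta(\mu,s):V(\lambda,r)],
\]
where we have shifted degrees by $r+s$ and applied the diagram automorphism $-w_\circ$. Only degrees $s\le r$ occur, and the exact functor $(-)_{\ge a}$ kills the terms with $s<a$. Hence
\begin{equation}\label{dualbgg}
\text{$I_x$ has a $\nabla$-filtration in which each $\nabla_y$ occurs $[\Delta_y:V_x]$ times.}
\end{equation}

For $M\in\Gb$ put
\[
\sigma_x(M)=\sum_{y\in\Gamma}[\Delta_y:V_x]\,m_y(M).
\]
The sum is finite, because only factors $V_y$ of $M$ with $\hgt y\ge\hgt x$ contribute.

\begin{Lemma}\label{key}
For $M\in\Gb$ and $x\in\Gamma$,
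\[
[M:V_x]+\dim\Ext^1(M,\nabla_x)\le\sigma_x(M).
\]
Equality holds if $\Ext^1(M,\nabla_y)=0$ for all $y\in\Gamma$.
\end{Lemma}

\begin{proof}
Let $(F_k)$ be the filtration \eqref{dualbgg}, numbered so that $F_1\neq0$. Since $I_x$ has socle $V_x$, we have $F_1\cong\nabla_x$. Since $I_x$ is injective, the sequence
\[
0\to\Hom(M,F_1)\to\Hom(M,I_x)\to\Hom(M,I_x/F_1)\to\Ext^1(M,F_1)\to0
\]
is exact. It therefore suffices to show that $\dim\Hom(M,I_x/F_1)\le\sigma_x(M)-m_x(M)$, with equality under the stated hypothesis.

Only finitely many $y$ have both $[\Delta_y:V_x]\ne0$ and $[M:V_y]\ne0$. So for large $k$, no $\nabla_y$ with $[M:V_y]\neq0$ occurs above $F_k$. A nonzero submodule of $I_x/F_k$ has a subquotient that is a nonzero submodule of some $\nabla_y$ occurring above $F_k$, and so it has the factor $V_y$. Thus $\Hom(M,I_x/F_k)=0$, and $\Hom(M,I_x/F_1)=\Hom(M,F_k/F_1)$.

Now apply $\Hom(M,-)$ to the finite filtration of $F_k/F_1$. Left exactness gives the bound. If all $\Ext^1(M,\nabla_y)$ vanish, the functor is exact on this filtration, and the bound is attained.
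\end{proof}

\begin{Corollary}\label{vanish}
Let $M\in\Gb$ and $x=(\lambda,r)\in\Gamma$. Then $\dim\Ext^1(M,\nabla_x)<\infty$. If $M$ has no factor of weight $>\lambda$, or if it has no factor of height $>\hgt x$, then
\[
\Ext^1(M,\nabla_x)=0\qquad\text{and}\qquad \Hom(M,\nabla_x)=\Hom(M,I_x).
\]
\end{Corollary}

\begin{proof}
The first claim is immediate. Under either hypothesis, Lemmas~\ref{basic}(1) and~\ref{height}(1) show that only $y=x$ contributes to $\sigma_x(M)$. So
\[
[M:V_x]+\dim\Ext^1(M,\nabla_x)\le m_x(M)\le[M:V_x]. \qedhere
\]
\end{proof}

\subsection{The case of equality}

\begin{proof}[Proof of Proposition~\ref{criterion}]
(1)$\Rightarrow$(2). If $\Hom(\Delta_z,\nabla_y)\ne0$, then $V_y$ is a factor of $\Delta_z$ and $V_z$ is a factor of $\nabla_y$, so $y=z$ by Lemma~\ref{height}(1). Together with \eqref{m}, this gives $m_y(\Delta_z)\le\delta_{yz}$.

Let $\Delta_y$ occur $n_y$ times in a $\Delta$-filtration $(M_k)$ of $M$. A map $M\to\nabla_y$ is determined by its restriction to a single graded piece, and that piece lies in some $M_k$. Hence $m_y(M)\le m_y(M_k)\le n_y$, and
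\[
\sigma_x(M)\le\sum_y n_y[\Delta_y:V_x]=[M:V_x].
\]
Lemma~\ref{key} now forces $\Ext^1(M,\nabla_x)=0$.

(2)$\Rightarrow$(1). Let $M^n$ be the submodule generated by the primitive vectors of height $\ge n$. Then $M^{n+1}\subset M^n$, the union of the $M^n$ is $M$, and $M^n=0$ for large $n$. The module $\overline M=M/M^{n+1}$ has no factor of height $>n$. So for $\hgt y=n$, Corollary~\ref{vanish} gives
\[
[\overline M:V_y]=m_y(\overline M)\le m_y(M).
\]
Since $M^n/M^{n+1}$ is generated by the primitive vectors of $\overline M$ of height $n$, Lemma~\ref{height}(2) provides a surjection
\[
D_n:=\bigoplus_{\hgt y=n}\Delta_y^{\oplus m_y(M)}\longrightarrow M^n/M^{n+1}.
\]
By the equality in Lemma~\ref{key}, for every $x\in\Gamma$ we have
\[
\sum_n[D_n:V_x]=\sigma_x(M)=[M:V_x]=\sum_n[M^n/M^{n+1}:V_x].
\]
All the surjections are therefore isomorphisms, and the $M^n$ form a $\Delta$-filtration.

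Each $D_n$ is finite-dimensional by \eqref{m}. In the situation of the last assertion, the first nonzero term is $D_{\hgt x}$, which equals $\Delta_x$, again by \eqref{m}.
\end{proof}

\section{Construction and classification of tilting modules}\label{construction}

\subsection{Removing the extensions for one weight}

\begin{Lemma}\label{step}
Let $N\in\Gb$ and $\mu\in P^+$. There is an exact sequence $0\to E\to N'\to N\to0$ in $\Gb$ with the following properties.
\begin{enumerate}\itemsep=0pt
\item $E$ is a direct sum of modules $\nabla_{\mu,s}$ for which $\Ext^1(N,\nabla_{\mu,s})\ne0$.
\item $\Ext^1(N',\nabla_{\mu,s})=0$ for all $s\in J$.
\item No nonzero direct summand of $N'$ is contained in $E$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $s\in J$ put $X_s=\Ext^1(N,\nabla_{\mu,s})$. By Corollary~\ref{vanish}, these spaces are finite-dimensional and vanish for large $s$. Let $X_s'\subset X_s$ be the span of the images of the $X_{s'}$, $s'>s$, under all maps $\nabla_{\mu,s'}\to\nabla_{\mu,s}$. Choose classes $\xi_j\in X_{s_j}$ so that, for every $s$, those with $s_j=s$ give a basis of $X_s/X_s'$.

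For each $s$, only finitely many $j$ have $s_j\ge s$. Hence $E=\bigoplus_j\nabla_{\mu,s_j}$ lies in $\Gb$. Let $N'$ be the extension of $N$ by $E$ whose class has components $\xi_j$. Then (1) holds.

Consider the exact sequence
\[
\Hom(N',\nabla_{\mu,s})\to\Hom(E,\nabla_{\mu,s})\xrightarrow{\ \partial\ }X_s\to\Ext^1(N',\nabla_{\mu,s})\to\Ext^1(E,\nabla_{\mu,s}).
\]
Its last term is zero by Corollary~\ref{vanish}. Let $g\colon E\to\nabla_{\mu,s}$ have components $g_j$. By \eqref{m} and Lemma~\ref{basic}(2), $g_j$ is zero if $s_j<s$ and is a scalar if $s_j=s$. Thus
\begin{equation}\label{connect}
\partial g=\sum_j(g_j)_*\xi_j\equiv\sum_{s_j=s}g_j\xi_j\pmod{X_s'}.
\end{equation}
So $\partial$ is surjective modulo $X_s'$. If $\partial$ is surjective for all $s'>s$, then by naturality its image in $X_s$ contains $X_s'$. By descending induction it is surjective for all $s$, which proves (2).

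For (3), suppose that $\pi\colon N'\to B$ is a projection onto a nonzero summand $B\subset E$. Among the coordinate projections $p_l\colon E\to\nabla_{\mu,s_l}$ that are nonzero on $B$, choose one with $s=s_l$ maximal. Then $B\subset\bigoplus_{s_j\le s}\nabla_{\mu,s_j}$. The map $g=p_l\pi|_E$ extends to $N'$, so $\partial g=0$. By \eqref{connect} and the choice of the $\xi_j$, we get $g_j=0$ whenever $s_j\le s$. Hence $g$ vanishes on $B$. This is a contradiction, since $g|_B=p_l|_B\ne0$.
\end{proof}

\subsection{The indecomposable tilting modules}\label{tower}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $x=(\lambda,r)\in\Gamma$ with $\lambda=\lambda_k$, and put $N_k=\nabla_x$. For $i=k-1,\dots,0$, apply Lemma~\ref{step} to $N_{i+1}$ and $\lambda_i$ to obtain
\begin{equation}\label{sequence}
0\to E_i\to N_i\to N_{i+1}\to0 .
\end{equation}
We show by descending induction on $i$ that
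\begin{enumerate}\itemsep=0pt
\item[(a)] $[N_i:V_x]=1$, and all other factors of $N_i$ have weight $\le\lambda$ and height $<\hgt x$;
\item[(b)] $\Ext^1(N_i,\nabla_{\lambda_j,s})=0$ for all $j\ge i$ and $s\in J$;
\item[(c)] $N_i$ is indecomposable.
\end{enumerate}
For $i=k$, (a) follows from Lemmas~\ref{basic}(2) and~\ref{height}(1), and (b) from Corollary~\ref{vanish}. Statement (c) holds because $\nabla_x$ has simple socle. Now assume all three for $N_{i+1}$.

If $\nabla_{\lambda_i,s}$ occurs in $E_i$, then $\Ext^1(N_{i+1},\nabla_{\lambda_i,s})\ne0$. By Corollary~\ref{vanish} and (a) for $N_{i+1}$, this forces $\lambda_i<\lambda$ and $\hgt(\lambda_i,s)<\hgt x$. This proves (a).

For $j=i$, statement (b) is Lemma~\ref{step}(2). For $j>i$ it holds for both ends of \eqref{sequence}, by Corollary~\ref{vanish} and by induction, and so it holds for $N_i$.

The module $N_{i+1}$ has a finite filtration by direct sums of modules $\nabla_{\lambda_j,s}$ with $j>i$, and $E_i$ has no factor of such a weight $\lambda_j$. So $\Hom(E_i,N_{i+1})=0$ by \eqref{m}, and every endomorphism of $N_i$ preserves $E_i$. A decomposition $N_i=A\oplus B$ therefore gives
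\[
N_{i+1}\cong A/(A\cap E_i)\oplus B/(B\cap E_i).
\]
As $N_{i+1}$ is indecomposable, one of $A$, $B$ lies in $E_i$, and it is zero by Lemma~\ref{step}(3). This proves (c).

Set $T_x=N_0$. It is indecomposable, and it has a $\nabla$-filtration with layers $E_0,\dots,E_{k-1},\nabla_x$. By (b) and Proposition~\ref{criterion} it has a $\Delta$-filtration. By (a), its weights lie in $\conv W\lambda$. No $E_i$ has the weight $\lambda$, so $T_x$ and $\nabla_x$ have the same $\lambda$-weight space. This space is one-dimensional in degree $r$ and zero in higher degrees. Finally, $T_x$ determines $x$, since $V_x$ is its only factor of maximal height.
\end{proof}

\subsection{Completing the proof of the main theorem}\label{classify}

\begin{proof}[Proof of Theorem~\ref{classification}]
(3)$\Rightarrow$(1). Take the direct sums of the filtrations, term by term.

(1)$\Rightarrow$(2). Proposition~\ref{criterion} gives $\Ext^1(M,\nabla_y)=0$. Applied to $\Delta_y$, it also gives $\Ext^1(\Delta_y,\nabla_z)=0$ for all $z$. Let $y=(\mu,s)$. The finite-dimensional space $M_{\ge s}$ lies in some term $M_k$ of a $\nabla$-filtration of $M$, and $\Ext^1(\Delta_y,M_k)=0$. The quotient $M/M_k$ lives in degrees $<s$, so any extension $Y$ of $\Delta_y$ by $M/M_k$ is split by $Y_{\ge s}$. Hence $\Ext^1(\Delta_y,M)=0$.

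(2)$\Rightarrow$(3). Assume that $M\ne0$, and let $v\in M$ be a primitive vector of maximal height, of type $x=(\lambda,r)$. We claim that $T_x$ is a summand of $M$.

By Lemma~\ref{height}(2) there is a map $\varphi\colon\Delta_x\to M$ sending the generator $w$ to $v$. By (a) and Proposition~\ref{criterion}, $T_x$ has a $\Delta$-filtration that starts with $\Delta_x$ and has finite-dimensional layers. Since all $\Ext^1(\Delta_y,M)$ vanish, $\varphi$ extends, one layer at a time, to a map $\tilde\varphi\colon T_x\to M$.

By Corollary~\ref{vanish} and Lemma~\ref{basic}(3) there is a map $\psi\colon M\to\nabla_x$ with $\psi(v)\ne0$. Since all $\Ext^1(M,E_i)$ vanish, $\psi$ lifts through the sequences \eqref{sequence} to a map $\tilde\psi\colon M\to T_x$.

The endomorphism $\theta=\tilde\psi\tilde\varphi$ does not kill $w$, so it has a nonzero eigenvalue on the line $T_x[r]_\lambda=\mathbb Cw$. The graded pieces of $T_x$ are finite-dimensional, so $T_x$ is the direct sum of the generalized eigenspaces of $\theta$, and these are submodules. As $T_x$ is indecomposable, there is only one of them. Hence $\theta$ is invertible, which proves the claim.

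The complement of $T_x$ again satisfies (2). Repeating the argument, we obtain decompositions
\[
M=T_{x_1}\oplus\dots\oplus T_{x_l}\oplus C_l,\qquad C_l=T_{x_{l+1}}\oplus C_{l+1},
\]
where we stop if $C_l=0$. Each step removes a factor of maximal height, and $M$ has finitely many factors above any given height. So in each fixed degree, $C_l$ vanishes for large $l$. Therefore $M=\bigoplus_l T_{x_l}$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{Remark}
Theorem~\ref{main} also holds for $\Gamma'=P'\times J$, where $P'\subset P^+$ is closed downwards under $\le$. Indeed, for $x\in\Gamma'$ the modules $\Delta_x$, $\nabla_x$ and $T_x$ have all their factors in $\Gamma'$. Conversely, if $\Delta_y$, $\nabla_y$ or $T_y$ is a subquotient of a module whose factors lie in $\Gamma'$, then $y\in\Gamma'$.
\end{Remark}

\subsection*{Index of notation}

\noindent Section~\ref{graded}: $\Gh$, $M_{\ge s}$, $V(\lambda,r)$, factor, primitive vector.

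\noindent Section~\ref{truncation}: $\Gamma$, $\mathcal G(\Gamma)$, $\Gb$, $V_x$, $\Delta_x$, $\nabla_x$, $I_x$, $m_x(M)$.

\noindent Section~\ref{heights}: $\hgt$.\quad Section~\ref{inequality}: $\sigma_x(M)$.\quad Section~\ref{tower}: $T_x$.

\end{document}
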